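\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}
\newtheorem{crl}[teo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\wM}{\widetilde M}
\newcommand{\wS}{\widetilde\Sigma}
\renewcommand{\abstractname}{Summary}

\title[The Palais--Smale condition for magnetic flows]
{The Palais--Smale condition for magnetic flows\\ below the Ma\~n\'e critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed magnetic geodesics with speed $m$ are the critical points of the
free-period action $S_m$. This functional satisfies the Palais--Smale
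condition above the Ma\~n\'e critical value, and it has been an open
question whether it does below. We answer the question, for the standard
Hilbert metric, in two forms.

In Section 4 we show that the condition fails at \emph{every} subcritical
speed and at \emph{every} action level. This holds for all exact systems on
closed oriented surfaces and, in any dimension, under a hypothesis on the
holonomy which cannot be dropped.

In Sections 5 and 6 we consider only loops with constant speed $m$. Under
the same hypothesis, we prove that for these loops the Palais--Smale
condition holds if and only if the energy level is virtually of restricted
contact type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the problem}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension at least
two. Let $\sigma\neq0$ be a closed $2$-form whose lift $\widetilde\sigma$ to
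the universal cover $\wM$ has a primitive $\theta_0$. The Lorentz force $Y$
is defined by $g(Yu,v)=\sigma(u,v)$, and \emph{magnetic geodesics} are the
solutions of
\begin{equation}\label{mag}
\nabla_t\dot\gamma=Y\dot\gamma .
\end{equation}
They define a flow $\phi_t$ on $TM$ which preserves the levels
$\Sigma_m:=\{|v|=m\}$.

If $\gamma$ is a contractible loop, we write $\ell(\gamma)$ for its length
and $\Phi(\gamma)$ for its \emph{flux}, the integral of $\theta_0$ over a
lift. We identify a loop $\gamma$ of period $T$ with the pair $(x,T)$, where
$x(s)=\gamma(sT)$. The contractible closed magnetic geodesics with speed $m$
are the critical points of
\[
S_m(\gamma)=\int_0^T\Big(\tfrac12|\dot\gamma|^2+\tfrac12m^2\Big)dt-\Phi(\gamma)
\]
on the space of pairs with $x$ contractible of class $H^1$ and $T>0$. This
space carries the standard metric
\begin{equation}\label{metric}
\Vert(\xi,\rho)\Vert^2=\int_0^1\big(|\xi|^2+|\nabla_s\xi|^2\big)ds+\rho^2 .
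\end{equation}
A \emph{Palais--Smale sequence at level $a$} is a sequence with $S_m\to a$
and $\Vert dS_m\Vert\to0$. The \emph{Palais--Smale condition} asks that every
such sequence have a convergent subsequence.

We have $S_m\geq m\ell-\Phi$, with equality on loops of constant speed $m$.
Hence $S_m$ is non-negative exactly when $m$ is at least the
\emph{Ma\~n\'e critical value}
\[
m_c:=\sup_\gamma\frac{\Phi(\gamma)}{\ell(\gamma)}\in(0,+\infty].
\]
The speeds $0<m<m_c$ are called \emph{subcritical}. If $\widetilde\sigma$ has
a bounded primitive, for instance if $\sigma$ is exact, then $m_c$ is finite.

The compactness problem for $S_m$ goes back to Novikov \cite{Nov}. For
$m>m_c$ the Palais--Smale condition holds \cite{CIPP,Con,Mer,Abb}, and
Contreras, Iturriaga, G.~Paternain and M.~Paternain \cite{CIPP} related its
failure at $m_c$ to the Peierls barrier. Below $m_c$ the problem has been
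circumvented. Struwe's monotonicity argument gives periodic orbits for almost
every speed \cite{Con,Mer,AB}, and curvature estimates give them for every
small speed \cite{ABM}. Contreras \cite{Con} also proved compactness on levels
of contact type, for a metric in which \eqref{metric} is modified by weights
depending on the period. Whether $S_m$ satisfies the Palais--Smale condition at
subcritical speeds is recorded as unknown by Assenza, Benedetti and Macarini
\cite[Section 4.2]{ABM}. We answer this question for
\begin{enumerate}[a)]
\item arbitrary Palais--Smale sequences;
\item Palais--Smale sequences made of loops with constant speed $m$.
\end{enumerate}
All our statements refer to the metric \eqref{metric}. They do not decide
whether every subcritical level carries a periodic orbit.

\subsection{Failure of the Palais--Smale condition}
Along any Lipschitz path $\gamma$ we can solve
\begin{equation}\label{trans}
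\nabla_t w=Y\dot\gamma
\end{equation}
for a vector field $w$. We say that $\gamma$ \emph{carries} the initial value
of $w$ to the final one. We call the system \emph{controllable} if every
vector of $T\wM$ is carried to every other by some path in $\wM$.

This is a mild condition. By Proposition \ref{hol} it holds whenever $\wM$ is
irreducible in the sense of de Rham and $\sigma$ is not of the form $dZ^\flat$
for a Killing field $Z$ on $M$. In particular, it holds for every $\sigma$ if
$g$ has negative sectional curvature, and for every $(g,\sigma)$ on a surface
of genus at least two.

\begin{teo}\label{thA}
Suppose that the system is controllable, or that $M$ is an oriented surface
and $m_c<+\infty$. Then, for every $m\in(0,m_c)$ and every $a\in\R$, the
functional $S_m$ has a Palais--Smale sequence at level $a$ whose periods tend
to infinity.
\end{teo}

Some hypothesis is needed: the Palais--Smale condition holds for a constant
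field on a flat two-torus (Example \ref{flat}).

When $m_c$ is finite, the loops in Theorem \ref{thA} spend part of their time
on an orbit with speed close to $m_c$ and almost all the remaining time at
rest. Thus only their \emph{mean} energy is close to $m^2/2$. This leads to
point b), where the answer does depend on the geometry of $\Sigma_m$.

\subsection{Loops of constant speed and the contact property}
Let $\pi$ be the footpoint projection, let $\lambda_{(x,v)}=g(v,d\pi\,\cdot)$,
and let $\omega_\sigma=d\lambda-\pi^*\sigma$. The generator $X$ of $\phi_t$
is the Hamiltonian vector field of the kinetic energy for $\omega_\sigma$. We
use the same symbols on $T\wM$, and we write $\wS_m$ for the lifted level.

We say that $\Sigma_m$ is \emph{virtually of restricted contact type} if
$\omega_\sigma$ has a primitive $\alpha$ on $T\wM$ which is bounded on $\wS_m$
and satisfies $\inf_{\wS_m}|\alpha(X)|>0$. If $\dim M\geq3$, then $\wS_m$ is
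simply connected and this is the virtual contact property of Cieliebak,
Frauenfelder and G.~Paternain \cite{CFP}. For the critical level it was
studied by G.~Paternain and Sorrentino \cite{PS}.

We say that a sequence has \emph{speed $m$} if all its loops satisfy
$|\dot\gamma|=m$ almost everywhere.

\begin{teo}\label{thB}
Let the system be controllable and let $m\in(0,m_c)$.
\begin{enumerate}[\upshape(1)]
\item If $\Sigma_m$ is virtually of restricted contact type, every
Palais--Smale sequence of speed $m$ has a convergent subsequence.
\item Otherwise, for every $a\in\R$ there is a Palais--Smale sequence of
speed $m$ at level $a$ whose periods tend to infinity.
\end{enumerate}
\end{teo}

Part (1) does not use controllability. It is the counterpart, in our setting,
of the compactness result of Contreras. The main point is the converse (2).

\begin{crl}\label{corC}
Let the system be controllable. Then alternative {\upshape(2)} holds at every
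subcritical speed in each of the following cases:
\begin{itemize}
\item $\sigma$ is exact and $M$ is $S^2$ or $\T^2$;
\item $m_c=+\infty$.
\end{itemize}
\end{crl}

Alternative (1) also occurs, as we see in Example \ref{hyp}.

\section{Preliminaries}
We first collect some elementary facts about the flux and the action. Then we
state the two existence theorems that we borrow from the literature.

\subsection{General notation}
We fix $r>0$ smaller than the convexity radius of $M$. If $x,y\in\wM$ and
$d(x,y)\leq r$, we write $[x,y]$ for the short geodesic between them. We
identify closed curves in $\wM$ with the contractible loops they project to.

Suppose that two paths of length at most $L$ are at uniform distance
$\varepsilon\leq r$. The geodesic homotopy between them has area at most
$C\varepsilon L$, where $C$ depends only on $g$. By Stokes' Theorem this has
the following consequences.
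\begin{enumerate}
\item[\bfseries(F1)] On loops of bounded length, $\Phi$ is continuous for
uniform convergence. By the Arzel\`a--Ascoli Theorem it is also bounded.
\item[\bfseries(F2)] If $\theta$ is a bounded primitive of
$\widetilde\sigma$, its integrals over two paths as above differ by
$O(\varepsilon(L+1))$.
\end{enumerate}

\subsection{The differential of the action}
We have
\begin{align}
dS_m(\xi,0)&=\int_0^T\Big(g(\dot\gamma,\nabla_t\xi)+g(Y\dot\gamma,\xi)\Big)dt,\label{dx}\\
\partial_TS_m&=\frac12\Big(m^2-\frac1T\int_0^T|\dot\gamma|^2dt\Big).\label{dT}
\end{align}
Let $\zeta$ be the first component of the gradient of $S_m$ at $\gamma$.
Comparing \eqref{metric} with \eqref{dx}, we see that the field
$w:=\dot\gamma-\nabla_s\zeta$ is of class $H^1$ and satisfies
\begin{equation}\label{grad}
\nabla_tw=Y\dot\gamma-\frac{\zeta}{T},\qquad
\int_0^1\big(|\dot\gamma-w|^2+|\zeta|^2\big)ds\leq\Vert dS_m\Vert^2 .
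\end{equation}
The next fact is standard (compare \cite{Abb}).

\begin{lem}\label{bdd}
A Palais--Smale sequence with bounded periods has a convergent subsequence.
\end{lem}
\begin{proof}
By \eqref{dT}, $\int_0^1|\dot\gamma_j|^2ds\to m^2$. By \eqref{grad}, the loops
$s\mapsto(x_j,w_j)$ in $TM$ are bounded in $H^1$. Passing to a subsequence,
they converge uniformly and $T_j\to T_*\geq0$. Moreover,
$x_j'/T_j-w_j\to0$ in $L^2$. If $T_*>0$, it follows that $x_j$ converges in
$H^1$.

If $T_*=0$, then $x_j$ shrinks to a point and $\nabla_sw_j\to0$ in $L^2$.
So $x_j'/T_j$ converges in $L^2$ to a constant vector of norm $m$. This is
impossible, because in a chart $x_j'$ has zero mean.
\end{proof}

\subsection{Known periodic orbits}
\begin{thm}[\cite{Con,Mer,AB}]\label{ae}
For almost every $m\in(0,m_c)$ there is a contractible closed magnetic
geodesic with speed $m$.
\end{thm}

\begin{thm}[\cite{Tai,CMP}]\label{waist}
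Let $M$ be an oriented surface, let $\sigma=d\theta$ and let $m\in(0,m_c)$.
There are closed magnetic geodesics $\gamma_1,\dots,\gamma_p$ with speed $m$
whose homology classes add up to zero and such that
$\sum_i\big(m\ell(\gamma_i)-\int_{\gamma_i}\theta\big)<0$.
\end{thm}

\section{Magnetic transport}
In this section we explain how Equation \eqref{trans} produces almost critical
loops, and we study controllability.

\subsection{Balanced loops}
The map defined by \eqref{trans} between the tangent spaces at the ends of a
path is an affine isometry, whose linear part is the Levi-Civita transport.
It does not depend on the parametrisation, and the reversed path induces the
inverse map. Along a path of length $l$ the norm of $w$ changes by at most
$l\Vert Y\Vert_\infty$. A path is a magnetic geodesic exactly when
$w=\dot\gamma$ solves \eqref{trans}.

\begin{dfn}
A \emph{balanced loop} is a contractible Lipschitz loop $\gamma$ of period $T$
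together with a $T$-periodic solution $w$ of \eqref{trans}. Its
\emph{defect} is $\mathcal D:=\int_0^T|\dot\gamma-w|^2dt$.
\end{dfn}

\begin{lem}\label{defect}
At a balanced loop, $\Vert dS_m\Vert^2\leq\mathcal D/T+(\partial_TS_m)^2$.
\end{lem}
\begin{proof}
We substitute $Y\dot\gamma=\nabla_tw$ in \eqref{dx} and integrate by parts:
\[
dS_m(\xi,0)=\int_0^Tg(\dot\gamma-w,\nabla_t\xi)\,dt
=\int_0^1g(\dot\gamma-w,\nabla_s\xi)\,ds .
\]
Since $\int_0^1|\dot\gamma-w|^2ds=\mathcal D/T$, the Cauchy--Schwarz
inequality gives the claim.
\end{proof}

\subsection{Controllable systems}
Fix $o\in\wM$. The loops at $o$ induce a group $G$ of affine isometries of
$T_o\wM$, and the system is controllable if and only if $G$ is transitive.

Equation \eqref{trans} is linear in $\dot\gamma$. Hence transport is continuous
under uniform convergence of paths with a common Lipschitz bound, since the
velocities of such paths converge weakly. As $\wM$ is simply connected, $G$
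is path connected. By Yamabe's Theorem \cite{Yam} it is a connected Lie
subgroup of the isometry group of $T_o\wM$. The first part of the next
proposition follows the classical argument for affine holonomy groups
\cite[Chapter IV]{KN}.

\begin{prp}\label{hol}
\begin{enumerate}[\upshape a)]
\item Suppose that the holonomy group of $\wM$ is irreducible. Then either $G$
contains all translations, or there is a Killing field $Z$ on $M$ with
$\nabla Z=Y$. In the latter case $dZ^\flat=2\sigma$, and $w$ solves
\eqref{trans} if and only if $w-Z$ is parallel.
\item Suppose that $\wM=\R^n$ is flat. Then $G$ is the group of translations
by vectors orthogonal to $\{e\in\R^n\mid\mathcal L_e\widetilde\sigma=0\}$.
\end{enumerate}
\end{prp}
\begin{proof}
a) The Lie algebra $\mathfrak g$ of $G$ projects onto the holonomy algebra
$\mathfrak h$. The kernel is an $\mathfrak h$-invariant space of translations,
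so it is everything or zero. Suppose it is zero. Then $\mathfrak g$ consists of
the maps $w\mapsto Bw+b(B)$ with $B\in\mathfrak h$, where
$b([B,B'])=Bb(B')-B'b(B)$.

Let $(B_i)$ be an orthonormal basis of $\mathfrak h$ for the trace form. The
operator $Q=\sum B_i^2$ commutes with $\mathfrak h$. It is negative definite,
because $\mathfrak h$ fixes no non-zero vector. The identity for $b$ and the
invariance of the trace form give $B\sum B_ib(B_i)=Qb(B)$ for all
$B\in\mathfrak h$. So $G$ fixes the vector $-Q^{-1}\sum B_ib(B_i)$.

Transporting this vector we get a field $Z$ on $\wM$ with $\nabla Z=Y$. There
is only one such field, since $\wM$ has no non-zero parallel fields. Hence $Z$
descends to $M$. The remaining assertions follow from $\nabla Z=Y$ and the
antisymmetry of $Y$.

b) A loop induces the translation by $\oint Y\dot\gamma\,dt$, so $G$ is a
linear subspace of $\R^n$. The scalar product of this translation with $e$ is
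$-\oint\imath_e\widetilde\sigma$. It vanishes for all loops if and only if
$d\imath_e\widetilde\sigma=\mathcal L_e\widetilde\sigma=0$.
\end{proof}

Controllability is automatically uniform.

\begin{lem}\label{unif}
Let the system be controllable. For every $R$ there is $D$ with the following
property. If $w,w'\in T\wM$ have norm at most $R$ and their footpoints are at
distance at most $R$, then a path of length at most $D$ carries $w$ to $w'$.
\end{lem}
\begin{proof}
Let $K_n\subset T_o\wM$ be the set of vectors to which $0$ is carried by loops
of length at most $n$. The sets $K_n$ are compact, by the Arzel\`a--Ascoli
Theorem, and they cover $T_o\wM$. By Baire's Theorem one of them has an
interior point. Since $G$ is transitive, every vector is then interior to some
$K_n$. Thus every ball of $T_o\wM$ lies in some $K_n$.

After a deck transformation, the footpoints of $w$ and $w'$ are within
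$R+\operatorname{diam}M$ of $o$. Transport along minimal geodesics brings both
vectors into a ball of $T_o\wM$ whose radius depends only on $R$. From there
both are carried to $0$ by loops of bounded length. We follow the path for $w$
and then the reversed path for $w'$.
\end{proof}

\section{Systems with finite critical value}
Here we prove Theorem \ref{thA} when $m_c<+\infty$, which we assume throughout
the section. We first find orbits that are almost optimal in the definition of
$m_c$. Then we connect them to a rest point.

\begin{lem}\label{fast}
There are contractible closed magnetic geodesics $\gamma_j$, with period $T_j$
and speed $m_j$, such that $m_j\to m_c$ and $\Phi(\gamma_j)/T_j\to m_c^2$. In
particular, for every $m$,
\begin{equation}\label{rate}
\frac{S_m(\gamma_j)}{T_j}\longrightarrow\frac{m^2-m_c^2}{2}.
\end{equation}
\end{lem}
\begin{proof}
Choose a loop with $\Phi/\ell\geq m_c-1/j$ and parametrise it with speed $m_c$.
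If $T_j$ is its period, then $S_{m_c}\leq m_cT_j/j$ on this loop.

Since $\Phi\leq m_c\ell$, the functional $S_{m_c}(\cdot,T_j)$ is coercive on
contractible $H^1$ loops. By \textbf{(F1)} it is weakly lower semicontinuous.
So it has a minimiser $\gamma_j$, which solves \eqref{mag} and has some
constant speed $m_j$. We have
\[
\frac12(m_j-m_c)^2+\frac{m_c\ell(\gamma_j)-\Phi(\gamma_j)}{T_j}
=\frac{S_{m_c}(\gamma_j)}{T_j}\leq\frac{m_c}{j}.
\]
Both terms on the left are non-negative, so both tend to zero. The claims
follow from $\ell(\gamma_j)=m_jT_j$.
\end{proof}

\begin{lem}\label{stop}
Under the hypotheses of Theorem \ref{thA}, for large $j$ there is a path
$\delta_j$ carrying $\dot\gamma_j(0)$ to a zero vector.
\end{lem}
\begin{proof}
This is clear for a controllable system. Otherwise $M$ is an oriented surface.
Since $\gamma_j$ carries its own velocity, it is enough to carry
$\dot\gamma_j(t)$ to zero for some $t$.

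Suppose first that $g$ is flat. The form $\widetilde\sigma$ is not constant,
since $0<m_c<+\infty$. By Proposition \ref{hol}, $G$ is the group of
translations orthogonal to some $e\neq0$. The lift of $\gamma_j$ is closed, so
its velocity is orthogonal to $e$ at some time. This velocity is carried to
zero by a loop.

Suppose now that $g$ is not flat. The holonomy group is $SO(2)$, and
Proposition \ref{hol} gives a Killing field $Z$. A vector $w$ can be carried to
$w'$ if and only if $|w-Z|=|w'-Z|$. The number $\rho:=|\dot\gamma_j-Z|$ is
constant along $\gamma_j$, and we need a point of $M$ where $|Z|=\rho$. Along
$\gamma_j$,
\begin{equation}\label{kil}
|Z|^2-\rho^2=2g(Z,\dot\gamma_j)-m_j^2 .
\end{equation}
Since $dZ^\flat=2\sigma$, the mean of the right-hand side is
$4\Phi(\gamma_j)/T_j-m_j^2$, which tends to $3m_c^2$. So $|Z|>\rho$ somewhere.

It remains to find a point with $|Z|\leq\rho$. A zero of $Z$ will do. If $Z$
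has no zeros, then $Z^\flat/|Z|^2$ is closed: it equals $dx$ in local
coordinates with $Z=\partial_x$ and $g=h(y)^2dx^2+dy^2$. As $\gamma_j$ is
contractible, $g(Z,\dot\gamma_j)$ vanishes at some time. At that time
$|Z|\leq\rho$, by \eqref{kil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} for $m_c<+\infty$]
Take $j$ so large that $\delta_j$ exists and $S_m(\gamma_j)<0$. For an integer
$n\geq1$ and a number $R>0$, let $\Gamma$ be the loop which
\begin{itemize}
\item runs $n$ times along $\gamma_j$;
\item follows $\delta_j$ in unit time;
\item rests for time $R$;
\item returns along $\delta_j$ in unit time.
\end{itemize}
It is contractible and has period $T=nT_j+2+R$. The solution of \eqref{trans}
with $w(0)=\dot\gamma_j(0)$ is periodic. It equals $\dot\Gamma$ in the first
and in the third stage. So $\Gamma$ is balanced, and its defect does not depend
on $n$ and $R$. Moreover,
\[
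S_m(\Gamma)=nS_m(\gamma_j)+b_j+\tfrac12m^2R,
\]
where $b_j$ does not depend on $n$ and $R$. For large $n$ we can therefore
choose $R>0$ such that $S_m(\Gamma)=a$. Letting $n\to\infty$ with $j$ fixed, we
find
\[
\frac{\mathcal D}{T}\to0,\qquad
\frac{T}{nT_j}\to q_j:=1-\frac{2S_m(\gamma_j)}{m^2T_j},\qquad
\frac1T\int_0^T|\dot\Gamma|^2dt\to\frac{m_j^2}{q_j}.
\]
By \eqref{rate}, $q_j\to m_c^2/m^2$, and so $m_j^2/q_j\to m^2$. If we choose
$n=n_j$ large enough, we get loops with $S_m=a$, $T\to\infty$,
$\mathcal D/T\to0$ and, by \eqref{dT}, $\partial_TS_m\to0$. They form a
Palais--Smale sequence by Lemma \ref{defect}.
\end{proof}

\section{Energy levels of virtual contact type}
McDuff \cite{McD} characterised the contact property by the sign of the action
of null-homologous invariant measures. In this section we give a version of her
criterion on the universal cover, where closed broken orbits take the place of
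measures. We fix a speed $m$.

\begin{dfn}
A \emph{link} is a segment of magnetic geodesic in $\wM$ with speed $m$,
possibly of zero duration, followed by a geodesic segment of length at most
$r$. A \emph{chain} is a concatenation of $N\geq1$ links. We write $T$ for the
total duration of its magnetic segments. Its \emph{action} is
$A:=m^2T-\int\theta_0$, where the integral is over the whole chain.
\end{dfn}

\begin{prp}\label{crit}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\Sigma_m$ is virtually of restricted contact type.
\item There are $\eta\in\{\pm1\}$, $\varepsilon>0$ and $C\geq0$ such that
$\eta A-\varepsilon T+CN\geq0$ for every closed chain.
\item There are $\eta\in\{\pm1\}$, $\tau>0$ and a bounded primitive $\theta$ of
$\widetilde\sigma$ such that every magnetic geodesic in $\wM$ with speed $m$
satisfies
\begin{equation}\label{V}
\eta\int_0^\tau\big(m^2-\theta(\dot\gamma)\big)dt\geq1 .
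\end{equation}
\end{enumerate}
Moreover, {\upshape(ii)} implies {\upshape(iii)} with the same sign $\eta$.
\end{prp}
\begin{proof}
(i)$\Rightarrow$(ii). Since $\wS_m$ is connected, $\alpha(X)$ has a constant
sign $\eta$ on it. We lift a closed chain to a closed curve in $\wS_m$. The
magnetic segments are lifted by their velocities, and the geodesic segments by
paths of bounded length. The form $\alpha-(\lambda-\pi^*\theta_0)$ is exact on
$T\wM$. So the integral of $\alpha$ over the lift is $A+O(N)$. On the other
hand, $\eta$ times this integral is at least $T\inf|\alpha(X)|-O(N)$.

(ii)$\Rightarrow$(iii). We imitate the action potential of Ma\~n\'e
\cite{Man}. The quantity $F:=\eta A-\varepsilon T+CN$ is additive under
concatenation and non-negative on closed chains. Hence the infimum $u_0(x)$ of
$F$ over the chains from $o$ to $x$ is finite. For every link from $x$ to $y$
we have $u_0(y)-u_0(x)\leq F(\text{link})$. Applied to links of zero duration,
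and to a magnetic segment $\gamma$ of duration $\tau$, this gives
\begin{align}
\Big|u_0(y)-u_0(x)+\eta\int_{[x,y]}\theta_0\Big|&\leq C
\qquad\text{if }d(x,y)\leq r,\label{u1}\\
u_0(\gamma(\tau))-u_0(\gamma(0))&\leq
\eta\int_0^\tau\big(m^2-\theta_0(\dot\gamma)\big)dt-\varepsilon\tau+C.\label{u2}
\end{align}
Lift to $\wM$ a finite cover of $M$ by balls of radius $r$, together with a
subordinate partition of unity. We get balls with centres $x_i$ and functions
$\chi_i$. On the $i$-th ball put
\[
u_i(y):=u_0(x_i)-\eta\int_{[x_i,y]}\theta_0 .
\]
By \eqref{u1}, $|u_i-u_0|\leq C$. The form $\theta_0+\eta\,du_i$ is the
primitive of $\widetilde\sigma$ given by the Poincar\'e Lemma in normal
coordinates, so it is bounded uniformly in $i$. Set $u:=\sum\chi_iu_i$. This
function is smooth and $|u-u_0|\leq C$. Since $\sum d\chi_i=0$, the primitive
\[
\theta:=\theta_0+\eta\,du
=\sum_i\chi_i(\theta_0+\eta\,du_i)+\eta\sum_i(u_i-u_0)\,d\chi_i
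\]
is bounded. By \eqref{u2}, the left-hand side of \eqref{V} is at least
$\varepsilon\tau-3C$. This exceeds $1$ for large $\tau$.

(iii)$\Rightarrow$(i). The flow preserves $\omega_\sigma$, so
$\alpha:=\frac1\tau\int_0^\tau\phi_t^*(\lambda-\pi^*\theta)\,dt$ is a primitive
of $\omega_\sigma$ on $T\wM$. On $\wS_m$ it is bounded and
$\eta\,\alpha(X)\geq1/\tau$.
\end{proof}

\begin{prp}\label{null}
Let $m\in(0,m_c)$ and suppose that $\Sigma_m$ is not virtually of restricted
contact type. Then there are closed chains with $N_j/T_j\to0$ and
$A_j/T_j\to0$.
\end{prp}
\begin{proof}
Let $\mathcal K\subset\R^3$ be the closure of the set of non-negative multiples
of the triples $(T,A,N)$ of closed chains. Take two closed chains $\Gamma_1$
and $\Gamma_2$, and a chain $\Delta$ of zero duration joining their base
points. The triple of $\Gamma_1^{p}\Delta\Gamma_2^{q}\Delta^{-1}$ is $p$ times
that of $\Gamma_1$, plus $q$ times that of $\Gamma_2$, plus a fixed vector. So
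$\mathcal K$ is a convex cone. We have to show that it contains $(1,0,0)$.

If it does not, a separating functional gives real numbers $\eta$, $C$ and
$\varepsilon>0$ such that $\eta A-\varepsilon T+CN\geq0$ on all closed chains.
A constant chain shows that $C\geq0$. By Proposition \ref{crit} we must have
$\eta=0$, and so $\varepsilon T\leq CN$.

Fix $\tau>C/\varepsilon$. By Theorem \ref{ae} there are closed magnetic
geodesics in $\wM$ with speed $m'$ arbitrarily close to $m$. We cut an iterate
of one of them into arcs whose durations lie in $[\tau,2\tau]$. We replace each
arc by the magnetic segment with speed $m$ which has the same duration, initial
point and initial direction. If $m'$ is close enough to $m$, the final point
moves by less than $r$. This gives a closed chain with $T\geq\tau N$, which
contradicts $\varepsilon T\leq CN$.
\end{proof}

\section{Palais--Smale sequences of constant speed}
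We now prove Theorem \ref{thB}, deduce Corollary \ref{corC} and the remaining
case of Theorem \ref{thA}, and discuss two examples. On loops of speed $m$ we
have $S_m=m\ell-\Phi$ and $\partial_TS_m=0$.

\subsection{Compactness}
\begin{proof}[Proof of Theorem \ref{thB}(1)]
Let $\eta,\tau,\theta$ be as in Proposition \ref{crit}(iii). Let $\gamma$ be a
loop of speed $m$ and period $T$ with $\Vert dS_m\Vert\leq\delta$, where
$\delta>0$ is small. Let $w$ and $\zeta$ be as in \eqref{grad}. Then
\[
\int_0^T|\dot\gamma-w|^2dt\leq\delta^2T,\qquad
\int_0^T\frac{|\zeta|}{T}\,dt\leq\delta .
\]
Divide $[0,T]$ into intervals of length $\tau$ and a remainder. Call an
interval \emph{good} if the integral of $|\dot\gamma-w|^2$ over it is at most
$\delta$. At most $\delta T$ intervals are not good.

On a good interval, the curve $z=(\gamma,w)$ solves $\dot z=X(z)$ up to an
error whose $L^1$-norm is $O(\sqrt\delta)$. Moreover, $|w|=m+O(\sqrt\delta)$ at
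some time in the interval. By Gronwall's Lemma, $\gamma$ is uniformly
$O(\sqrt\delta)$-close there to a magnetic geodesic with speed $m$. By
\eqref{V} and \textbf{(F2)}, the integral of $\eta(m^2-\theta(\dot\gamma))$
over a good interval is at least $1/2$ for small $\delta$. The integrand is
bounded everywhere. Hence
\[
\eta\,S_m(\gamma)=\eta\int_0^T\big(m^2-\theta(\dot\gamma)\big)dt
\geq\frac{T}{2\tau}-C'(\delta T+1),
\]
with $C'$ independent of $\gamma$ and $\delta$. So the periods of a
Palais--Smale sequence of speed $m$ are bounded, and Lemma \ref{bdd} applies.
\end{proof}

\subsection{Loss of compactness}
We need a loop that can be iterated in order to lower the action.

\begin{lem}\label{neg}
If the system is controllable and $m\in(0,m_c)$, there is a balanced loop
$\beta$ of speed $m$ with $S_m(\beta)<0$.
\end{lem}
\begin{proof}
Suppose that $m_c<+\infty$. For large $j$, the orbit $\gamma_j$ of
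Lemma \ref{fast} satisfies $m\ell(\gamma_j)-\Phi(\gamma_j)\leq S_m(\gamma_j)<0$.
It is balanced, and it remains so when we reparametrise it with speed $m$.

Suppose that $m_c=+\infty$. For every $j$ there is a closed curve in $\wM$ with
$\Phi\geq j\ell$. Iterating it, we may assume $\ell\geq1$. We cut it into at
most $2\ell$ arcs of length at most $1$. Each arc carries $0$ to a vector of
norm at most $\Vert Y\Vert_\infty$. By Lemma \ref{unif}, we can insert after
each arc a loop of bounded length carrying this vector back to $0$. The new
curve, parametrised with speed $m$, is balanced. By \textbf{(F1)} its action is
at most $(C''-j)\ell$, with $C''$ independent of $j$. This is negative for
large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(2)]
Take the closed chains of Proposition \ref{null}. Since $N_j\geq1$, we have
$T_j\to\infty$. We attach an arbitrary velocity of norm $m$ to each magnetic
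segment of zero duration. After deck transformations, all the chains start in a
fixed compact set.

We replace each geodesic segment by a path with the same ends, which carries
the final velocity of the preceding magnetic segment to the initial velocity of
the next one. By Lemma \ref{unif} these paths can be taken of bounded length.
We run along them with speed $m$. The result is a balanced loop $\Gamma_j$ of
speed $m$, on which $w$ is uniformly bounded and equals the velocity along the
magnetic segments. Its period is at least $T_j$. Using \textbf{(F1)}, we get
\[
\mathcal D(\Gamma_j)=O(N_j)=o(T_j),\qquad S_m(\Gamma_j)=A_j+O(N_j)=o(T_j).
\]

We now correct the action, always moving with speed $m$. By Lemma \ref{unif}, a
path $\kappa_j$ of bounded length carries the initial value of $w$ on
$\Gamma_j$ to the initial value of $w$ on the loop $\beta$ of Lemma \ref{neg}.
The loop $\Gamma_j\kappa_j\beta^{p}\kappa_j^{-1}$ is balanced and has action
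\[
S_m(\Gamma_j)+2m\ell(\kappa_j)+pS_m(\beta).
\]
Let $p_j\geq0$ be the least integer for which this is at most $a$. Then
$p_j=o(T_j)$, and the action falls short of $a$ by $o(T_j)$. We make up the
difference exactly by going back and forth along paths of length at most $1$
issuing from the base point. This adds length but no flux. It keeps the loop
balanced and $w$ bounded.

The pieces we have added last a time $o(T_j)$, and $w$ is uniformly bounded on
them. So the final loops have speed $m$, action $a$, period at least $T_j$ and
defect $o(T_j)$. By Lemma \ref{defect} they form a Palais--Smale sequence.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary \ref{corC}]
We show that $\Sigma_m$ is not virtually of restricted contact type. If
$m_c=+\infty$, then $\widetilde\sigma$ has no bounded primitive, so condition
(iii) of Proposition \ref{crit} fails.

Let $\sigma$ be exact on $S^2$ or $\T^2$, and let $\theta_0$ be the lift of a
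primitive on $M$. Suppose that condition (ii) holds with sign $\eta$. Join a
base point to the orbits $\gamma_i$ of Theorem \ref{waist} by geodesic polygons
$\Delta_i$. The loop $\prod_i\Delta_i\gamma_i^n\Delta_i^{-1}$ is
null-homologous, and hence contractible. It lifts to a closed chain for which
$N$ does not depend on $n$, while $A\to-\infty$ as $n\to\infty$. Therefore
$\eta=-1$.

We exclude this sign by means of the Liouville measure, as in \cite{Pat} and
\cite[Chapter 4]{Ben}. By \eqref{V}, the bounded function
$h(x,v):=\theta_x(v)$ satisfies $\int_0^\tau h\circ\phi_t\,dt\geq1$ on $\wS_m$.
Let $U$ be $S^2$ in the first case, and a large square in $\R^2$ in the second.
We integrate this inequality over $\wS_m\cap\pi^{-1}(U)$. The flow preserves the
Liouville measure, and in time $\tau$ it moves footpoints by at most $m\tau$.
Also, $h$ is odd in $v$, so its integral over $\wS_m\cap\pi^{-1}(U)$ is zero. It
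follows that the area of $U$ is at most a constant times the area of the
$m\tau$-neighbourhood of $\partial U$. This is false in both cases.
\end{proof}

The second case of Corollary \ref{corC} contains Theorem \ref{thA} for
$m_c=+\infty$. This completes the proof of that theorem.

\begin{exa}\label{flat}
Let $\sigma$ be the area form of a flat two-torus, so that $m_c=+\infty$. By
Proposition \ref{hol} the group $G$ is trivial, and the system is not
controllable. Along a Palais--Smale sequence, test $dS_m$ on the field
$\xi=x-x(0)$, where $x$ is lifted to $\R^2$. By \eqref{dT} its norm is $O(T)$.
Since $\Phi$ is homogeneous of degree two under dilations,
\[
\int_0^T|\dot\gamma|^2dt-2\Phi(\gamma)=dS_m(\xi,0)=o(T).
\]
Thus $S_m=\frac12m^2T+o(T)$ and the periods are bounded. By Lemma \ref{bdd},
the Palais--Smale condition holds for every $m>0$.
\end{exa}

\begin{exa}\label{hyp}
Let $\sigma$ be the area form of a hyperbolic surface, so that $m_c=1$. For
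$m<1$ the magnetic geodesics in $\wM$ are circles. They all have the same
period, and the same action $2\pi(1-\sqrt{1-m^2})>0$. Hence \eqref{V} holds
with $\eta=1$, with the bounded primitive $\theta=dx/y$ on the upper
half-plane, and with $\tau$ a multiple of the period. The system is
controllable. So at every subcritical speed the Palais--Smale condition fails,
by Theorem \ref{thA}, but it holds for sequences of speed $m$, by
Theorem \ref{thB}.
\end{exa}

\end{document}
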